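# A Spectral Formula for the Speed of Structurally Perturbed Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the response of a Fisher-KPP front to a small change $\delta F$ of its reaction term, when the front is pulled or lies at the transition between the pulled and pushed cases. We prove that the change in the selected speed is given by the top of the spectrum of a Schrödinger operator on a half line, whose potential is $\delta F(\psi)/\psi$ regarded as a function of $\log(1/\psi)$. For a perturbation of size $\epsilon$, suitably measured, the spectral value is $O(\epsilon^2)$ and the error is $O(\epsilon^3\log(1/\epsilon))$. The estimate is uniform over perturbations which may be discontinuous and of either sign, and its order is optimal. The result replaces the first order renormalization group formula of Chen, Goldenfeld and Oono, and shows exactly when a first order law exists. The Brunet-Derrida law, the Airy law for weakly degenerate equations and the quadratic onset of pushed fronts are special cases, and we obtain the crossovers which join them.

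## 1. Introduction

A front invading an unstable state can travel at a continuum of speeds, but steep initial data select only one of them [1,2]. For the equation

$$\frac{\partial\psi}{\partial t}=\frac{\partial^2\psi}{\partial x^2}+F(\psi) \tag{1.1}$$

the selected speed $c^*(F)$ is characterized by variational principles [3,4]. These are nonlinear, and can rarely be solved. Since a model is never known exactly, it is important to understand how $c^*$ changes when $F$ is replaced by $F+\delta F$.

Paquette and Oono [5] showed that $c^*$ is continuous under *physically small* ($p$-small) perturbations, for which $\sup|\delta F|$ and the positive part of $\sup\delta F/\psi$ are small. Chen, Goldenfeld and Oono [6,7] then used the renormalization group (RG) to derive

$$\delta c=-\lim_{R\to\infty}\frac{\int_{-R}^{R}e^{c_0\xi}\,\psi_0'\,\delta F(\psi_0)\,d\xi}{\int_{-R}^{R}e^{c_0\xi}\,\psi_0'^{\,2}\,d\xi}, \tag{1.2}$$

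where $\psi_0(\xi)$ is the unperturbed front and $c_0$ its speed. They proposed this formula for perturbations which are differentiable at the origin and such that both $\pm\delta F$ are $p$-small. For a pushed front, the translation mode belongs to an isolated eigenvalue, and (1.2) is ordinary first order perturbation theory. When the front moves at the linear speed there is no spectral gap, and (1.2) retains only the number $\delta F'(0)$.

Later work has shown that much is lost in this case. A cutoff at $\psi=e^{-L}$ lowers the speed of a pulled front by $\pi^2/L^2$, as Brunet and Derrida [8] found and as was proved in Refs. [9,10]. Replacing $\psi(1-\psi)$ by $\psi^{1+n}(1-\psi)$ lowers it by a multiple of $n^{2/3}$ fixed by a zero of the Airy function [11,12]. Avery, Holzer and Scheel [13] proved, for general parabolic systems, that the speed leaves its linear value quadratically at the transition to pushed fronts. Derrida [14] computed the effect of a cutoff near this transition in a solvable free boundary model, and asked whether his crossover functions are universal. Each of these results concerns a particular family of perturbations. We know of no explicit formula for $\delta c$ which holds uniformly in $\delta F$.

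The purpose of this paper is to prove such a formula, with an optimal error bound. It applies to every $p$-small perturbation for which $\delta F/\psi$ is bounded below, and to many which are not $p$-small. We do not assume the KPP condition $F\le F'(0)\psi$. In the pulled case, the formula requires no knowledge of the unperturbed profile.

The idea of reducing the leading edge to a linear problem goes back to Refs. [8,11], and Riccati equations appear in the geometric proofs of Refs. [9,12]. A Schrödinger operator has also been used to describe the relaxation of fronts with a cutoff [15,16]. Our new ingredient is a change of variable which compares the nonlinear and linear problems without any information on the shape of the perturbation. It takes the place of matching between regions.

In Section 2 we derive the formula heuristically and state it as a theorem, which is proved in Section 3. Section 4 deals with structural stability and the range of validity of (1.2). Section 5 contains examples, one of which shows that the error bound is optimal. In Section 6 we treat the crossover from pulled to pushed fronts, and we conclude in Section 7.

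## 2. Formal Theory of the Velocity Shift

### A. The Selected Speed

Throughout, $F\in C^2[0,1]$ is positive on $(0,1)$, with $F(0)=F(1)=0$, $F'(0)=1$ and $F'(1)<0$. We assume that (1.1) has a decreasing front $\psi_0(x-2t)$ joining $1$ to $0$; that is, $F$ is not pushed. Linearization at the origin gives

$$\psi_0(\xi)=(b_1\xi+b_0)e^{-\xi}+O(e^{-3\xi/2}),\qquad \xi\to\infty,$$

and this expansion may be differentiated. We call $F$ *pulled* if $b_1>0$. Otherwise $b_1=0$ and $b_0>0$, and we call $F$ *transitional* (the "pushmi-pullyu" case of Ref. [17]). We then translate the front so that $b_0=1$. We write $p_0(u)$ for the value of $-\psi_0'$ at the point where $\psi_0=u$. It is comparable to $u(1-u)$.

Let $G=F+\delta F$ be bounded and measurable. Along a decreasing front of speed $c$, the square of the slope is a function $P$ of the height $u$, and $dP/du=2c\sqrt P-2G$. We call a nonnegative, locally absolutely continuous function $P$ a *barrier* if

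$$\frac{dP}{du}\le 2c\sqrt P-2G \quad\text{almost everywhere.} \tag{2.1}$$

A speed $c>0$ is *admissible* if there is a barrier on $(0,1]$ with $P(0+)=0$. We define $c^*(G)$ to be the infimum of the admissible speeds. Every larger speed is admissible, and $c^*$ is nondecreasing in $G$. This is the principle of Hadeler and Rothe [3], in a form which allows $G$ to jump or change sign. In Section 3A we verify that it gives the observed speed.

### B. Reduction to an Eigenvalue Problem

We introduce

$$y=\log\frac1u,\qquad k=e^{-y/2},\qquad V(y)=\frac{\delta F(u)}{u},\qquad f(y)=\frac{F(u)}{u}-1=O(k^2),$$

and put $c=2+\kappa$ and $P=u^2q^2$ with $q\ge0$. For functions of $y$, a prime denotes $d/dy$. Inequality (2.1) becomes

$$(q^2/2)'\ge (q-1)^2+f+V-\kappa q. \tag{2.2}$$

The unperturbed front, $q_0=p_0/u$, gives equality when $V=\kappa=0$.

In the pulled case, $q_0=1-(1+o(1))/y$. We set

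$$X=\frac{q^2-1}{2},\qquad W=V,\qquad S=\frac{(1+q)^2}{4},\qquad T=q,$$

so that (2.2) reads

$$X'\ge W-\kappa T+X^2/S+f. \tag{2.3}$$

In the transitional case we use the weight $\omega=e^{2\xi}\psi_0^2$, regarded as a function of $y$. It is bounded, vanishes at $y=0$, and obeys $\omega'=2\omega(1/q_0-1)$. For $y\ge1$, the quantities $q_0-1$, $\omega-1$ and $\omega'$ are $O(k)$. We set

$$X=\frac{\omega(q^2-q_0^2)}{2},\qquad W=\omega V,\qquad S=\frac{\omega q_0(q+q_0)^2}{4},\qquad T=\omega q.$$

Subtracting the equation for $q_0$ from (2.2) and multiplying by $\omega$, we obtain

$$X'\ge W-\kappa T+X^2/S,\qquad\text{where}\quad X^2/S=\omega(q-q_0)^2/q_0. \tag{2.4}$$

Both (2.3) and (2.4) are exactly equivalent to (2.1). In both cases, for $y\ge1$ and bounded $q$,

$$S\ge 1/C,\qquad |S-1|+|T-1|\le C(|X|+k). \tag{2.5}$$

We now proceed heuristically. If we drop $X^2$ from (2.4), replace $T$ by $\omega q_0$, and integrate, we recover (1.2). However, $X^2$ accumulates over a long leading edge. We therefore keep it, put $S=T=1$, and neglect $f$. The substitution $X=-\phi'/\phi$ turns the resulting equation into

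$$\phi''+W\phi=\kappa\phi .$$

For $X$ to remain finite, $\phi$ must remain positive. In the transitional case $X(0)=0$, which is a Neumann condition. In the pulled case $X\approx-1/y$ behind the perturbation, which corresponds to a Dirichlet condition. We thus expect the least admissible $\kappa$ to be

$$\lambda=\sup_\phi\frac{\int_0^\infty (W\phi^2-\phi'^2)\,dy}{\int_0^\infty\phi^2\,dy}. \tag{2.6}$$

Here $\phi$ ranges over Lipschitz functions of compact support in $[0,\infty)$, with $\phi(0)=0$ in the pulled case only.

### C. The Spectral Formula

**Theorem.** *Let $F$ be pulled or transitional, and let $K\ge1$. There are constants $C,\epsilon_0>0$, depending only on $F$ and $K$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$, and that $\delta F$ is measurable and satisfies*

* (H1) $|\delta F|\le\epsilon$ *and* $V\ge-K$;
* (H2) $\int_a^bV\,dy\le\epsilon+\epsilon^2(b-a)$ *whenever* $0\le a<b$;
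* (H3) $\lambda\ge-\epsilon^2$.

*Then $|\lambda|\le C\epsilon^2$, and*

$$\big|\,c^*(F+\delta F)-2-\lambda\,\big|\le C\epsilon^3\log(1/\epsilon). \tag{2.7}$$

Condition (H3) only fixes the scale. Indeed, if $|\delta F|\le\eta$, a trial function supported in $[0,\frac12\log(1/\eta)]$ gives

$$\lambda\ge-C/\log^2\eta. \tag{2.8}$$

Thus every $p$-small family with $V\ge-K$ satisfies the hypotheses with $\epsilon\to0$. Condition (H2) also allows tall spikes and rapid oscillations.

The heuristic argument does not prove (2.7). Wherever $V$ is negative and of order one, $X$ need not be small, and there may be arbitrarily many such regions.

## 3. Justification of the Spectral Formula

We write $\ell=\log(1/\epsilon)$, and always take $\epsilon$ sufficiently small.

### A. Barriers

**Lemma 1.** *For each $c>0$ there is a Lipschitz barrier $P_c$ on $[0,1]$ which lies below every barrier defined on an interval $[u_0,1]$. If $c$ is admissible and $G\ge-Ku$, then $P_c\le(2c+\sqrt K)^2u^2$.*

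*Proof.* Let $Q_a$ solve $dQ/du=2c\sqrt{\max(Q,0)}-2G$ on $[0,a]$, with $Q_a(a)=0$. The right side is nondecreasing in $Q$, so the distance between two solutions cannot grow as $u$ decreases. Hence $Q_a$ is unique and continuous in $a$, and the same monotonicity shows that it lies below every barrier.

The function $P_c(u)=\max_{a\ge u}Q_a(u)$ is nonnegative and Lipschitz. At any $u$ it coincides with some $Q_a$, and it dominates this $Q_a$ to the left of $u$. Comparison of left derivatives gives (2.1) almost everywhere.

If $c$ is admissible, then $P_c(0)=0$. By (2.1), the maximum $M$ of $P_c$ on $[0,u]$ obeys $M\le2cu\sqrt M+Ku^2$, and the bound follows. ∎

A barrier remains a barrier when a positive constant is added to it. We therefore have a *joining rule*: barriers on $(0,u_1]$ and $[u_1,1]$ can be joined whenever the first is at least as large as the second at $u_1$.

Let us check that $c^*$ is the observed speed when $G$ is Lipschitz and $G(0)=G(1)=0$. If $c$ is admissible and $\eta>0$, then $P=P_c+\eta^2u^2$ is a positive barrier for the speed $c+\eta$. The solution of $\Psi'=-\sqrt{P(\Psi)}$, continued by $1$ on the left, is a travelling supersolution which tends to zero on the right.

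If $c$ is not admissible, then $Q_a(0)>0$ for some $a$. At the first zero $b$ of $Q_a$ we have $G(b)\ge0$. The solution of $\Psi'=-\sqrt{Q_a(\Psi)}$ falls from $b$ and reaches zero at a finite point. Continued by constants, it is a travelling subsolution. By comparison, the solution with step initial data tends to zero along rays faster than $c^*$, and stays away from zero along slower rays of positive speed.

### B. The Linear Problem

The next lemma consists of the Skorokhod reflection and the classical Riccati criterion for positive solutions [18].

**Lemma 2.**

*(a) If $\int_a^bU\le\alpha+\gamma(b-a)$ for $y_1\le a<b$, there is a locally absolutely continuous $r$ with $r(y_1)=0$, $0\le r\le\alpha$ and $U\le\gamma+r'$.*

*(b) Let $Y$ be locally absolutely continuous on $[0,\infty)$, apart from a possible upward jump, and let $Y'\ge W-\mu+Y^2$. In the transitional case assume also that $Y(0)\ge0$. Then $\lambda\le\mu$.*

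*(c) Under (H1)–(H3) we have $W\ge-C$, $\int_a^bW\le C\epsilon+C\epsilon^2(b-a)$ and $|\lambda|\le C\epsilon^2$.*

*(d) Under the same hypotheses, if $\lambda<\mu\le1$, then $w'=W-\mu+w^2$ has a solution on $(0,\infty)$ with $|w|\le C$ for $y\ge1$. It has $w(0+)=-\infty$ in the pulled case and $w(0)=0$ in the transitional case.*

*Proof.* For (a), take $r(y)=\max_{y_1\le a\le y}\int_a^y(U-\gamma)$. This is the primitive of $U-\gamma$ minus its running minimum.

For (b), multiply by $\phi^2$ and integrate by parts. The boundary and jump terms are nonpositive, so

$$\int(W-\mu)\phi^2\le-\int(2Y\phi\phi'+Y^2\phi^2)\le\int\phi'^2.$$

Taking $Y=r$, we see in particular that

$$\int_a^bW\le\alpha+\gamma(b-a)\ \text{ for all } a<b\quad\Longrightarrow\quad\lambda\le\gamma+\alpha^2. \tag{3.1}$$

For (c), the bounds on $W$ are immediate in the pulled case. In the transitional case $|W|\le C\epsilon$ on $[0,1]$. On $[1,\infty)$ we use $V\le\epsilon^2+r'$ and integrate $\omega r'$ by parts, noting that $\omega'$ is integrable. The bound on $\lambda$ follows from (3.1) and (H3).

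For (d), let $\phi$ be a nonzero solution of $\phi''+(W-\mu)\phi=0$ with the relevant condition at $y=0$. A positive zero of $\phi$ would supply a trial function with quotient $\mu>\lambda$, so there is none. Put $w=-\phi'/\phi$. Since $w'\ge w^2-C$, a value above $\sqrt C$ would cause blow-up. Comparison also gives $w\ge-\sqrt C\coth(\sqrt C y)$. ∎

### C. A Change of Variable

The following lemma is the main step. It reverses the sign of all the error terms in a Riccati inequality, at a cost of order $\epsilon^3\ell$. No lower bound on the potential is needed.

**Lemma 3.** *Let $A\ge1$. There are $B_0,C_0\ge1$, depending only on $A$, such that the following holds for each $B\ge B_0$ and all sufficiently small $\epsilon$. On $[y_1,\infty)$, where $y_1\ge0$, suppose that $\int_a^bU\le A\epsilon+A\epsilon^2(b-a)$, that $|X|\le A$, and that*

$$X'\ge U+\frac{X^2}{1+A(|X|+k)}-A\epsilon^2(|X|+k). \tag{3.2}$$

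*Then there is a locally absolutely continuous $Y$ with*

$$Y'\ge U+Y^2+A(|Y|+k)(Y^2+\epsilon^2)-C_B\,\epsilon^3\ell, \tag{3.3}$$

$$|Y|\le 2/B,\qquad |X|\le C_0B(|Y|+\epsilon). \tag{3.4}$$

*If $X(y_1)\ge\alpha$ and $|\alpha|\le A\epsilon$, then $Y(y_1)\ge\alpha+A\epsilon^2$. The constant $C_B$ and the threshold for $\epsilon$ depend only on $A$ and $B$.*

*Proof.* In this proof $C$ depends only on $A$. Take $r$ from Lemma 2(a), so that $0\le r\le A\epsilon$ and $U-r'\le A\epsilon^2$. Put $s=X-r$ and $\sigma=B_1\epsilon\ell$, where $B_1$ will be chosen after $B$. Define

$$\Phi(y,s)=\frac sD,\qquad D=1+\sigma+B|s|\Big(2+\log\frac{3A}{|s|+\epsilon}\Big)+Bsk,$$

$$Y=r+\Phi+h,\qquad h=3A\sigma\epsilon\,(2-k).$$

Since $|s|+\epsilon\le3A$ and $k\le1$, we have $1+\sigma+B|s|\le D\le CB$. This gives (3.4). Differentiation yields

$$\Phi_y=\tfrac12Bk\Phi^2,\qquad \Phi_s=\frac1{D^2}\Big(1+\sigma+\frac{Bs^2}{|s|+\epsilon}\Big),$$

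so that $D^{-2}\le\Phi_s\le D^{-1}$. Let $\theta=(D-1)/D$. Then

$$\theta\le\sigma+CB\ell|\Phi|,\qquad 0\le1-\Phi_s\le2\theta,\qquad|\Phi-s\Phi_s|\le\theta|\Phi|. \tag{3.5}$$

Write $m=A(|X|+k)$ and $\tau=|s|+k+\epsilon$. We have $m\le C\tau$ and $1+m\le C_1$, where $C_1=1+A+A^2$.

Because $\Phi_s\le1$, the negative part of the potential does no harm:

$$\Phi_s(U-r')\ge U-r'-2A\theta\epsilon^2.$$

The chain rule and (3.2) therefore give

$$Y'-U\ge h'+\tfrac12Bk\Phi^2+\frac{\Phi_s\,(s^2+2rs+r^2)}{1+m}-C(\theta+\tau)\epsilon^2.$$

Using $s^2/(|s|+\epsilon)\ge|s|-\epsilon$, we find

$$\frac{\Phi_s s^2}{1+m}\ge\Phi^2\Big(1-C\tau+\frac{\sigma+B|s|-B\epsilon}{C_1}\Big).$$

By (3.5) and $\Phi_s|s|\le|\Phi|$,

$$\frac{\Phi_s(2rs+r^2)}{1+m}\ge2r\Phi+r^2-C(\theta+\tau)\,\epsilon\,(|\Phi|+\epsilon).$$

We also have

$$Y^2\le(\Phi+r)^2+C\sigma\epsilon(|\Phi|+\epsilon),\qquad A(|Y|+k)(Y^2+\epsilon^2)\le C\tau(\Phi^2+\epsilon^2).$$

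Let $\Delta=Y'-U-Y^2-A(|Y|+k)(Y^2+\epsilon^2)$. Collecting these estimates, we obtain

$$\Delta\ge h'+\Big(\frac{Bk}2+\frac{\sigma+B|s|-B\epsilon}{C_1}\Big)\Phi^2-C\tau(\Phi^2+\epsilon^2)-C(\sigma+B\ell|\Phi|)\,\epsilon\,(|\Phi|+\epsilon).$$

We now absorb the errors in turn.

1. For $B_0$ large, the terms $Bk/2$ and $B|s|/C_1$ absorb $C(|s|+k)\Phi^2$.
2. For $B_1$ large, $h'=\frac32A\sigma\epsilon k$ absorbs $Ck\epsilon^2$.
3. Young's inequality bounds $C\sigma\epsilon(|\Phi|+\epsilon)$ by $\sigma\Phi^2/(2C_1)+C'\sigma\epsilon^2$.
4. Since $|s|\le CB|\Phi|$, all remaining errors together are at most $C''B\epsilon\ell(\Phi^2+\epsilon^2)$.

Here $C'$ and $C''$ depend only on $A$. Thus

$$\Delta\ge\Big(\frac{\sigma}{2C_1}-C''B\epsilon\ell\Big)\Phi^2-(C'\sigma+C''B\epsilon\ell)\,\epsilon^2,$$

and (3.3) follows once $B_1\ge2C_1C''B$.

Finally, $r(y_1)=0$ and $\Phi$ increases with $s$. For $|\alpha|\le A\epsilon$ and $B_1$ large,

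$$|\Phi(y_1,\alpha)-\alpha|\le A\epsilon(\sigma+CB\epsilon\ell)\le2A\sigma\epsilon.$$

Since $h\ge3A\sigma\epsilon$, we get $Y(y_1)\ge\alpha+A\sigma\epsilon\ge\alpha+A\epsilon^2$. ∎

We shall apply this lemma in both directions, to prove two statements.

* **(L)** If $2+\kappa$ is admissible and $|\kappa-\lambda|\le\epsilon^2$, then $\lambda\le\kappa+C_B\epsilon^3\ell$.
* **(U)** If $\mu=\lambda+\epsilon^3$ and $\kappa=\mu+C_B\epsilon^3\ell$, then $2+\kappa$ is admissible.

By (L), the speed $2+\lambda-2C_B\epsilon^3\ell$ is not admissible. Together with (U), this gives (2.7). Every $\kappa$ and $\mu$ below is within $2\epsilon^2$ of $\lambda$. Hence $|\kappa|,|\mu|\le C\epsilon^2$, with a constant which is fixed before $A$ and $B$ are chosen.

### D. The Transitional Case

We take $y_1=1$ and put $\alpha_0=\int_0^1W\,dy=O(\epsilon)$. We choose first $A$ and then $B$ large, depending on $F$ and $K$.

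*Proof of (L).* By Lemma 1, the least barrier has bounded $q$, and so $X(0)=0$. Integrating (2.4) gives $X(1)\ge\alpha_0-C\epsilon^2$. By (2.5) and Lemma 2(c), the hypotheses of Lemma 3 hold with $U=W-\kappa$. We obtain a function $Y$ on $[1,\infty)$ with

$$Y'\ge W-\mu+Y^2,\qquad Y(1)\ge\alpha_0+(A-C)\epsilon^2,\qquad\text{where }\mu=\kappa+C_B\epsilon^3\ell.$$

On $[0,1]$ we have $|W|\le C\epsilon$, so the same differential inequality holds for $\int_0^yW+C_2\epsilon^2y$, with a suitable constant $C_2$. For $A\ge C+C_2$, the two functions meet with an upward jump. Lemma 2(b) gives $\lambda\le\mu$.

*Proof of (U).* The function $w$ of Lemma 2(d) has $w(1)\ge\alpha_0-C\epsilon^2$. Apply Lemma 3 with $X=w$ and $U=W-\mu$. For $B$ large, $q^2=q_0^2+2Y/\omega$ is positive and bounded on $[1,\infty)$. By (2.5) and (3.3), $Y$ satisfies (2.4). We thus have a barrier on $(0,1/e]$ with $P=O(u^2)$, and $Y(1)\ge\alpha_0+(A-C)\epsilon^2$.

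It remains to construct a barrier on $[1/e,1]$. Let $g(u)=e^{2\xi}=\omega/u^2$, so that $dg/du=-2g/p_0$. With $p=\sqrt P$, we have $X=g(P-p_0^2)/2$, and (2.4) reads

$$-\frac{dX}{du}\ge g\Big(\delta F-\kappa p+\frac{(p-p_0)^2}{p_0}\Big). \tag{3.6}$$

Choose $C_3$ so that $|\kappa|(1+\max p_0)\le C_3\epsilon^2$, and put

$$I(u)=\frac1{g(u)}\int_u^1g\,(\delta F+C_3\epsilon^2)\,du'.$$

Since $g$ decreases with $u$, we have $|I|\le2\epsilon(1-u)\le C_4\epsilon p_0$ on $[1/e,1]$. Define

$$P=p_0^2+2I+C_4^2\epsilon^2.$$

This function is Lipschitz and lies between $(p_0-C_4\epsilon)^2$ and $(p_0+C_4\epsilon)^2$. Hence $|p-p_0|\le C_4\epsilon$. Moreover,

$$-\frac{dX}{du}=g\Big(\delta F+C_3\epsilon^2+\frac{C_4^2\epsilon^2}{p_0}\Big),$$

so (3.6) holds. At $y=1$ this barrier has $X\le\alpha_0+C\epsilon^2$, which is at most $Y(1)$ for $A$ large. The joining rule completes the proof. ∎

### E. The Pulled Case

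Here we must also dispose of the term $f$, which is not small. We can do so because the Riccati variable stays away from zero until $f$ has become negligible.

Let $Z$ be the bound on $|X|$ which Lemma 1 provides for admissible $c\le3$. We first fix $A$ large, depending only on $F$ and $K$; this determines $B_0$ and $C_0$. We then choose $y_1\ge B_0$ so large that, for $y\ge y_1$,

$$X_0\equiv\frac{q_0^2-1}2\le-\frac1{2y},\qquad |f|\le\frac{k}{2048\,C_0^2\,y^4},\qquad(1+Z)k\le\frac12. \tag{3.7}$$

We take $B=8y_1$. Note that $|f|\le k\epsilon^2$ for $y\ge5\ell$.

We need two comparison functions on the interval $y\le5\ell$. For the linear problem, apply Lemma 2(a) to $V$ on $[0,\infty)$ and put

$$\bar w=-\frac1{1+y}+r+C\epsilon^2y.$$

On $[0,5\ell]$ this lies between $-1/(1+y)$ and $-1/(2+2y)$. Therefore $\bar w'\ge V-\mu+\bar w^2$ there, and $\bar w\le-1/(4y)$ for $1\le y\le5\ell$.

For the nonlinear problem, substitution in (2.1) shows that $p_0^2+3\epsilon(1-u)$ is a barrier on $[e^{-y_1},1]$. At $y_1$ it has $X=X_0+C_5\epsilon$, where $C_5\ge0$ depends on $y_1$. We continue it by

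$$\bar X=X_0+C_5\epsilon+r+C\epsilon^2(y-y_1),$$

where $r$ is now constructed on $[y_1,\infty)$. On $[y_1,5\ell]$ we have $X_0\le\bar X\le-1/(4y)$. The corresponding $\bar q$ lies between $q_0$ and $1$, so $(\bar q-1)^2\le(q_0-1)^2$. It follows that $\bar q$ satisfies (2.2).

*Proof of (L).* The least barrier has $X\le\bar X\le-1/(4y)$ on $[y_1,5\ell]$. Thus $|f|\le k(X^2+\epsilon^2)$ for all $y\ge y_1$. Since $S\le1+|X|$, the last condition in (3.7) gives

$$\frac1S-k\ge\frac1{1+|X|+2(1+Z)^2k}.$$

Hence (2.3) implies (3.2), with $U=V-\kappa$ and with $A$ independent of $y_1$. Lemma 3 supplies $Y$ with $Y'\ge V-\mu+Y^2$, where $\mu=\kappa+C_B\epsilon^3\ell$. Also,

$$Y(y_1)\ge-\frac2B=-\frac1{4y_1}\ge\bar w(y_1).$$

Applying Lemma 2(b) to $\bar w$ on $[0,y_1]$, followed by $Y$, we obtain $\lambda\le\mu$.

*Proof of (U).* Since $w(0+)=-\infty$, comparison gives $w\le\bar w\le-1/(4y)$ on $[y_1,5\ell]$. Apply Lemma 3 with $X=w$ and $U=V-\mu$. On this interval, (3.4) gives $|Y|+\epsilon\ge1/(32C_0y^2)$. By (3.7), it follows that $|f|\le k(Y^2+\epsilon^2)$ for all $y\ge y_1$.

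Inequalities (3.3) and (2.5) now show that $Y$ satisfies (2.3), with $q^2=1+2Y$. This is a barrier with $P=O(u^2)$. Since $Y(y_1)\ge-1/(4y_1)\ge\bar X(y_1)$, it can be joined to the barrier on $[e^{-y_1},1]$. This completes the proof of the Theorem. ∎

## 4. Structural Stability and the First Order Formula

We first determine the true first order law. For a bounded function $v$, let

$$\overline M(v)=\lim_{L\to\infty}\ \sup_{a\ge0}\ \frac1L\int_a^{a+L}v\,dy.$$

The limit exists by subadditivity.

**Corollary 1.** *Let $H$ be measurable with $|H(u)|\le u$, and put $v(y)=H(u)/u$. Then, as $\eta\downarrow0$,*

$$c^*(F+\eta H)=2+\eta\,\overline M(v)+o(\eta). \tag{4.1}$$

*Proof.* The Theorem applies with $\epsilon=C\sqrt\eta$, so its error term is $o(\eta)$. The weight $\omega$ does not affect $\overline M$, because $\omega-1$ is integrable.

Take a window of length $L$ on which the mean of $W$ is nearly maximal. As trial function, take its indicator with linear ramps of unit length. Letting $L\to\infty$ gives $\lambda\ge\eta\overline M$.

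Conversely, for any $M'>\overline M$ there is a constant $C$ such that $\int_a^bW\le C\eta+\eta M'(b-a)$. Then (3.1) gives $\lambda\le\eta M'+C^2\eta^2$. ∎

It follows that $c^*$ has a two-sided derivative in the direction $H$ if and only if $\overline M(v)=-\overline M(-v)$. This says that $v$ is almost convergent in the sense of Lorentz [19]. When $H'(0)$ exists, the derivative is $H'(0)$, in agreement with (1.2). Differentiability of $H$ at the origin is not necessary, as $H=u\sin(\log u)$ shows.

Even for smooth perturbations, however, (1.2) is not uniformly valid. Choose a smooth $v\ge0$ of compact support in $(0,\infty)$, so large that the Dirichlet operator $d^2/d\zeta^2+v(\zeta)$ has a positive top eigenvalue $\Lambda$. Let

$$\delta F(u)=\epsilon^2\,u\;v\big(\epsilon\log(1/u)\big).$$

This perturbation vanishes near $0$ and $1$, and its $C^1$ norm is $O(\epsilon^2)$. It meets the conditions proposed for (1.2), and that formula gives zero. The Theorem and a rescaling give instead $\delta c\ge(\Lambda+o(1))\epsilon^2$. Thus the remainder in (1.2) can be as large as the perturbation itself. In particular, $c^*$ is not Fréchet differentiable in $C^1$ at any pulled or transitional $F$.

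We can also replace $p$-smallness by a weaker condition, which is exact for nonnegative perturbations.

**Corollary 2.** *Let $\delta F_j\to0$ uniformly, with $V_j\ge-K$. Then $c^*(F+\delta F_j)\to2$ provided that*

$$\sup_{a\ge0}\int_a^{a+1}\max(V_j,0)\,dy\to0. \tag{4.2}$$

*If $\delta F_j\ge0$, this condition is also necessary.*

*Proof.* By (4.2) and (2.8), the hypotheses of the Theorem hold with $\epsilon_j\to0$. This proves sufficiency.

Suppose now that $V_j\ge0$, and that along a subsequence $V_j$ has integral at least $\alpha>0$ over unit intervals $J_j$. These intervals recede to infinity, because $\delta F_j\to0$ uniformly. Fix a small $\epsilon\le\alpha$. By monotonicity of $c^*$, we may reduce $V_j$ to a nonnegative function supported in $J_j$ with integral $\epsilon$.

Truncations of the trial function $\exp(-\frac\epsilon2\operatorname{dist}(y,J_j))$ give $\liminf\lambda\ge\epsilon^2/(4+2\epsilon)$. For $\epsilon$ small this exceeds the error in (2.7), so the speeds stay bounded away from $2$. ∎

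## 5. Examples

### A. Cutoffs

Let $G=F$ for $u>e^{-L}$. Below this level we require only that $-Ku\le G\le\vartheta u$, with $\vartheta<1$. Then $W$ vanishes on $[0,L]$, and lies between two negative constants beyond $L$. Comparison with square wells gives $\lambda=-\Omega^2/(L+O(1))^2$, where $\Omega=\pi$ in the pulled case and $\Omega=\pi/2$ in the transitional case. The Theorem, with $\epsilon=C/L$, yields

$$c^*=2-\frac{\Omega^2}{L^2}+O\Big(\frac{\log L}{L^3}\Big). \tag{5.1}$$

The pulled case is the Brunet-Derrida law, here for an arbitrary measurable cutoff profile and without the KPP condition. For the class considered in Ref. [9], the remainder is known to be $O(L^{-3})$.

### B. Slowly Varying Perturbations

The next example, and those of Section 6, have $|\delta F|\le C\epsilon$ and $-K\le V\le C\epsilon e^{-y}$, together with a decomposition

$$W(y)=W_1(y)+\epsilon^2v_\epsilon(\epsilon y),\qquad |W_1|\le C\epsilon e^{-y/4},\qquad \frac1\epsilon\int_0^\infty W_1\to\beta,\qquad v_\epsilon\le0.$$

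In each case $v_\epsilon$ tends pointwise to a limit $v$, which is zero, linear, or an infinite square well. Let $\Lambda$ be the top of the spectrum of $d^2/d\zeta^2+v(\zeta)$ on $\zeta>0$, with the boundary condition

$$\phi(0)=0\ \ \text{(pulled)},\qquad\phi'(0)+\beta\phi(0)=0\ \ \text{(transitional)}.$$

We claim that

$$c^*=2+\epsilon^2\Lambda+o(\epsilon^2). \tag{5.2}$$

To see this, rescale (2.6) by $\zeta=\epsilon y$ and normalize $\phi$ in $L^2$. Near-maximizers are bounded in $H^1$. Since $|\phi(\zeta)^2-\phi(0)^2|\le C\sqrt\zeta\,\|\phi\|_{H^1}^2$, the term containing $W_1$ equals $\beta\phi(0)^2+o(1)$. This settles the case $v_\epsilon=0$.

In the other cases, fixed trial functions give $\liminf\lambda/\epsilon^2\ge\Lambda$. The potentials are confining in the limit, so near-maximizers have an $L^2$ convergent subsequence. Weak lower semicontinuity and Fatou's lemma then give the opposite bound. Thus $\lambda/\epsilon^2\to\Lambda$, and the Theorem, applied with a multiple of $\epsilon$, gives (5.2).

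### C. Newman's Population Equation

Consider

$$\frac{\partial\psi}{\partial t}=\frac{\partial}{\partial x}\Big(\psi^n\frac{\partial\psi}{\partial x}\Big)+F(\psi),$$

which is Newman's equation [20], up to a change of length scale, when $F=u(1-u)$. In terms of $p=-\psi^n\psi_\xi$, its fronts obey the phase plane equation of (1.1) with reaction $u^nF$. The minimal speed is therefore $c^*(u^nF)$ [21]. Ref. [6] expanded this speed about $n=1$; we consider the singular limit $n\to0$.

Put $\epsilon=n^{1/3}$. Then $W=e^{-ny}-1+O(ne^{-y/4})$, so that $\beta=0$ and $v(\zeta)=-\zeta$. The eigenfunction is $\mathrm{Ai}(\zeta+\Lambda)$, and

$$c^*=2+\Lambda\,n^{2/3}+o(n^{2/3}). \tag{5.3}$$

For every pulled $F$, $\Lambda\approx-2.338$ is the largest zero of $\mathrm{Ai}$. This extends the result of Refs. [11,12] for the logistic reaction. For every transitional $F$, $\Lambda\approx-1.019$ is the largest zero of $\mathrm{Ai}'$.

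### D. A Solvable Model

We now show that the logarithm in (2.7) cannot be removed, in either case. Let $F(u)=u$ for $y\ge y_1$. Any such $F$ with $F\le u$ is pulled, since $e^\xi\psi_0$ is then convex and increasing. A transitional example is $F=p_0(2-dp_0/du)$, where $p_0$ is smooth and concave, equals $u$ near $0$, and vanishes at $1$.

Take $V=-d^2$ for $y>L$, and $V=0$ otherwise. In the pulled case let $d=\pi/L$ and $\Theta=\pi/2$. In the transitional case let $d=1$ and $\Theta=0$. Matching logarithmic derivatives at $y=L$ gives $\lambda=-\nu_0^2$, where

$$L=\mathcal L(\nu_0),\qquad\mathcal L(\nu)\equiv\frac{\Theta+\arccos(\nu/d)}{\nu}.$$

The Theorem applies with $\epsilon=C/L$. Writing $c^*=2\sqrt{1-\nu^2}$, we deduce that $\nu/\nu_0\to1$ as $L\to\infty$.

For $y<L$ the reaction is positive, so the least barrier is $Q_1$ and satisfies (2.2) with equality. Between $y_1$ and $L$ it obeys

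$$qq'=(q-c/2)^2+\nu^2.$$

Beyond $L$, the right side is reduced by $d^2$. Hence a bounded continuation exists precisely when $q(L)\le c/2+\sqrt{d^2-\nu^2}$. By continuity, equality holds at $c=c^*$. Integrating, we find

$$L-y_1=\frac12\log\frac{d^2}{j^2+\nu^2}+\frac{c^*}{2\nu}\Big(\arccos\frac\nu d-\arctan\frac j\nu\Big),\qquad j\equiv q(y_1)-\frac{c^*}2.$$

Since $|Q_1-p_0^2|\le C|c^*-2|$ for $y\le y_1$, we have $j=q_0(y_1)-1+O(\nu^2)$. In the pulled case $j$ tends to a negative constant, and $\mathcal L(\nu)=L+\log L+O(1)$. In the transitional case $j=O(\nu^2)$, and $\mathcal L(\nu)=L-\log L+O(1)$.

Near $\nu_0$, the derivative $-\mathcal L'$ is comparable to $L^2$. In both cases, therefore, $|\nu-\nu_0|$ is comparable to $L^{-2}\log L$. It follows that $|c^*-2-\lambda|$ is comparable to $\epsilon^3\log(1/\epsilon)$.

## 6. Crossover from Pulled to Pushed Fronts

Let $F$ be transitional. We unfold it to $F+\epsilon H$, where $H\in C^2[0,1]$ and $H(0)=H'(0)=H(1)=0$. This contributes $\epsilon\,\omega H/u$ to $W_1$, and so

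$$\beta=-\int_{-\infty}^{\infty}e^{2\xi}\,\psi_0'\,H(\psi_0)\,d\xi. \tag{6.1}$$

This is the numerator of the RG formula (1.2). In that formula it is divided by a divergent integral and disappears. In the spectral formula it survives as the coefficient in the boundary condition. Equation (5.2) now gives three laws.

1. With no further perturbation, $v=0$ and $\Lambda=\max(\beta,0)^2$. This is the scalar case of the quadratic law of Ref. [13].

2. With a cutoff as in Section 5A and $\epsilon=1/L$, we have $\Lambda=-\Omega^2$, where
$$\Omega\cot\Omega=\beta. \tag{6.2}$$
The root lies in $[0,\pi)$ for $\beta\le1$, and is imaginary for $\beta>1$. This is the crossover function which Derrida [14] found for his free boundary model. It therefore holds for every transitional $F$ and every cutoff profile in our class.

3. With diffusivity $\psi^n$ and $\epsilon=n^{1/3}$, $\Lambda$ is the largest root of
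$$\mathrm{Ai}'(\Lambda)+\beta\,\mathrm{Ai}(\Lambda)=0. \tag{6.3}$$

As $\beta\to-\infty$, equations (6.2) and (6.3) reduce to the pulled laws of Section 5. As $\beta\to+\infty$, both give $\Lambda\sim\beta^2$.

As a check, consider $u(1-u)(1+(2+\epsilon)u)$. Here $\psi_0=(1+e^\xi)^{-1}$ and $H=u^2(1-u)$, so that $\beta=\int_0^1(1-u)^3du=1/4$. The first law gives $\delta c\sim\epsilon^2/16$. This agrees with the exact speed $\sqrt{1+\epsilon/2}+1/\sqrt{1+\epsilon/2}$ of Hadeler and Rothe [3].

## 7. Concluding Remarks

We have shown that, for a front moving at the linear speed, the velocity shift is determined by a linear eigenvalue problem, with a uniform error of optimal order. For a pulled front this problem depends on the perturbation alone. At the transition, the unperturbed profile enters through the weight in the RG formula. The theory gives the exact first order law, a criterion for structural stability, and the crossover laws near the transition.

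The Theorem covers pushed fronts only insofar as they are small perturbations of pulled or transitional ones. Condition (H2) also excludes regions in which the growth rate is raised by an amount of order one; these can change the speed by a finite amount [22].

Our proof relies on the phase plane of a scalar second order equation. It remains to be seen whether the same eigenvalue problem governs higher order equations and systems.
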